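\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem \ref{thm:nocap}}
\newtheorem*{thmB}{Theorem \ref{thm:one}}
\newtheorem*{thmC}{Theorem \ref{thm:nontaut}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\M}{\mathcal M}
\newcommand{\Mt}{\widetilde{\mathcal M}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fP}{\mathfrak P}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
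\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\high}{high}

\title{Wall-crossings for $\psi$ classes on modular compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H10, 14C17, 14N10}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
Blankers and Cavalieri expressed monomials in the $\psi$ classes of a Hassett space as sums of decorated pinwheel strata of $\Mb_{g,n}$. We study the same problem for an arbitrary modular compactification with smooth marked points, allowing any curve singularities. In every genus, the pinwheel formula holds whenever no mark lies on a rational component with only two special points. In genus one we remove this condition and obtain a closed formula, at the level of cycles, for every compactification. No graph formula exists in full generality: we construct a modular compactification of $\M_{12,3}$ on which a power of $\psi_1$ induces a non-tautological class.
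\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Overview of Results}
The main theorem of Blankers and Cavalieri \cite[Theorem 3.6]{BC} computes the pull-back to $\Mb_{g,n}$ of any monomial in the $\psi$ classes of a Hassett space. Cotangent lines are defined on a much larger family of spaces: all modular compactifications $X$, in the sense of Smyth \cite{Sm1}, whose marks are smooth points. A monomial $\prod\psi_i^{k_i}$ on such an $X$ determines a class $\Psi_X(k)$ on $\Mb_{g,n}$, through the graph of the birational map between the two spaces. For a Hassett space this class is the pull-back. In top codimension, its degree is the intersection number on $X$.

One would like a graph formula for $\Psi_X(k)$ for every $X$. We give one in genus zero and one, and show that there is none in general. The deciding feature is the presence of {\bf caps}, that is, marked rational components with at most two special points. Informally, our results are as follows.

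\begin{thmA}
Suppose no curve of $X$ has a cap; this is automatic in genus zero. Then $\Psi_X(k)$ is given by the pinwheel formula, summed over the partitions whose blocks are allowed to collide in $X$. The genus and the singularities are arbitrary.
\end{thmA}

Caps first occur in genus one, for instance on Smyth's spaces of $m$-stable curves. There need not be a morphism from $\Mb_{1,n}$ to such a space.

\begin{thmB}
For every modular compactification $X$ of $\M_{1,n}$ with smooth marks, Gorenstein or not,
\[
\Psi_X(k)=\sum_{P\in\fP_X}gl_{P*}\,[z^{-1}]\Big(\Lambda_P(z)\prod_{S\in P}J_S(z)\Big).
\]
The sum runs over the pinwheel strata whose elliptic component survives in $X$. The series $\Lambda_P$ is an explicit class on the elliptic factor, independent of $X$. The series $J_S$ are explicit classes on the tails, and depend on $X$ only through the allowed collisions.
\end{thmB}

This gives closed forms for all genus one intersection numbers and for their generating functions (Section \ref{sec:pot}). From genus two on, a cap can record the position of a Weierstrass point. We construct compactifications $X_G$ indexed by gap sequences, for all $g\ge2$ and $n\geq 1$, and use them to prove the following.

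\begin{thmC}
There is a modular compactification $X\supset\M_{12,3}$, with smooth and distinct marks, for which $\Psi_X(13,0,0)$ is not tautological. In particular it is not a linear combination of decorated boundary strata.
\end{thmC}

We do not determine which compactifications with caps in genus $g\ge 2$ have tautological $\Psi_X(k)$.

\subsection*{Context, Connections and Motivation}
Intersection numbers of $\psi$ classes on Hassett spaces were computed by Alexeev and Guy \cite{AG}, and \cite{BC} lifted the computation to cycles. Blankers and Bozlee \cite{BB} introduced the collision complex, and used it to classify the compactifications by nodal curves with smooth marks. The arguments of \cite{AG} are known to extend to these spaces; see \cite{BGL,Ya}. The combinatorial part of Theorem \ref{thm:nocap} is a similarly direct extension of \cite{BC}. The new content of that theorem is that the singularities play no role.

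In genus one, Smyth \cite{Sm3} found recursions for the top intersection numbers on the $m$-stable spaces of \cite{Sm2}. Zinger \cite{Zi} found recursions for related numbers on blow-ups of $\Mb_{1,n}$. The Gorenstein compactifications were classified in \cite{BKN,BB}, and the computation of their $\psi$ classes is announced as future work in \cite{BB}. Theorem \ref{thm:one} covers all of these compactifications, together with the non-Gorenstein ones, in every codimension. Its proof uses the radially aligned curves of \cite{RSW}, and the idea of encoding a radius by a set of partitions, which is from \cite{BKN}.

We use no classification theorem. In its place is a connectedness argument (Lemma \ref{lem:rigid}), in the spirit of the description of proper $\mathbb C^*$-quotients in \cite{BS}. The spaces $X_G$ are inspired by Polishchuk's moduli of curves with nonspecial divisors and his use of the Krichever map \cite{Po1,Po2}. The simplest of them is the smoothable part of his contraction of the Weierstrass locus. Theorem \ref{thm:nontaut} relies on van Zelm's theorem on the bielliptic locus \cite{vZ}.

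\section{Preliminaries on $\Mb_{g,n}$}

We work over $\mathbb C$, with rational Chow groups, and assume $n\ge1$ and $2g-2+n>0$. For $S\subseteq[n]$ with $|S|\ge2$, and $|S|\le n-2$ if $g=0$, let $D_S\subset\Mb_{g,n}$ be the divisor of curves with a rational tail marked by $S$. Sums and products involving $D_S$ range over such sets only. Given non-negative exponents $k=(k_1,\dots,k_n)$, put $k_S=\sum_{i\in S}k_i$.

A partition $P$ of $[n]$, with at least three blocks if $g=0$, defines a gluing morphism
\[
gl_P:\Mb_{g,P}\times\prod_{S\in P,\ |S|>1}\Mb_{0,S\cup\{\star_S\}}\to\Mb_{g,n}.
\]
The first factor has one mark $\bullet_S$ for each block. The image $\Delta_P$ is a {\bf pinwheel stratum}. We use three standard identities:
\begin{align}
D_S|_{D_S}&=-\psi_{\bullet_S}-\psi_{\star_S},\label{eq:normal}\\
\psi_i+\psi_\star&=\sum_{i\in T\subsetneq S}D_T\quad\text{on }\Mb_{0,S\cup\{\star\}},\label{eq:zero}\\
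\psi_i&=\lambda+\sum_{S\ni i}D_S\quad\text{on }\Mb_{1,n}.\label{eq:lambda}
\end{align}

\begin{definition}
A {\bf complex} is a family $K$ of subsets of $[n]$ that contains the singletons and is closed under taking subsets. If $g=0$, we also require that no two members of $K$ cover $[n]$. Set
\[
\psi_i^K=\psi_i-\sum_{i\in S\in K}D_S .
\]
\end{definition}

For complexes defined by weights, the next identity is \cite[Theorem 3.6]{BC}. We prove it by crossing one wall at a time, as in \cite{AG}.

\begin{lemma}\label{lem:pin}
For every complex $K$,
\begin{equation}\label{eq:pin}
\prod_{i}(\psi_i^K)^{k_i}=\sum_{P\subset K}gl_{P*}\Bigg(\prod_{\substack{S\in P\\|S|=1}}\psi_{\bullet_S}^{k_S}\prod_{\substack{S\in P\\|S|>1}}\frac{\psi_{\bullet_S}^{k_S}-(-\psi_{\star_S})^{k_S}}{-\psi_{\bullet_S}-\psi_{\star_S}}\Bigg),
\end{equation}
where $P$ runs over the partitions with all blocks in $K$.
\end{lemma}

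\begin{proof}
We induct, for all $n$ at once, on the number of members of $K$ of size at least two. If there are none, there is nothing to prove. Otherwise let $S$ be a maximal one, and put $K'=K\smallsetminus\{S\}$. Let $K''$ be the complex on $([n]\smallsetminus S)\cup\{\bullet\}$ formed by $\{\bullet\}$ and the members of $K$ disjoint from $S$.

If $T\in K'$ and $D_T$ meets $D_S$, then $T$ is contained in $S$ or disjoint from it. So for $i\notin S$, the class $\psi_i^K=\psi_i^{K'}$ restricts on $D_S$ to $\psi_i^{K''}$. For $i\in S$, the class $\psi_i^{K'}$ restricts to $-\psi_\star$ by \eqref{eq:zero}, and $\psi_i^K=\psi_i^{K'}-D_S$ restricts to $\psi_\bullet$ by \eqref{eq:normal}. Hence $\prod(\psi_i^K)^{k_i}-\prod(\psi_i^{K'})^{k_i}$ is the push-forward from $D_S$ of
\[
\frac{\psi_{\bullet}^{k_S}-(-\psi_{\star})^{k_S}}{-\psi_{\bullet}-\psi_{\star}}\prod_{i\notin S}(\psi_i^{K''})^{k_i}.
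\]
Since $\psi_\bullet=\psi_\bullet^{K''}$, the formula for $K''$ turns this into the terms of \eqref{eq:pin} with $S\in P$. The formula for $K'$ gives the other terms.
\end{proof}

\section{Modular Compactifications}

Let $\cV_{g,n}$ be the stack of smoothable, reduced, connected, proper curves of genus $g$ with $n$ marks $p_1,\dots,p_n$ \cite{Sm1}. Throughout, marks are required to be smooth points, but they may coincide. A point of the normalization is {\bf special} if it lies over a mark or a singular point.

\begin{definition}
A {\bf modular compactification} is a nonempty open substack $X\subset\cV_{g,n}$ that is proper over $\mathbb C$. Its {\bf collision complex} $K=K(X)$ consists of the sets of marks that coincide on some curve of $X$. A {\bf cap} of a curve is a component that carries a mark and whose normalization is $\PP^1$ with at most two special points.
\end{definition}

Properness forces the curves of $X$ to have finite automorphism groups. As in \cite{Sm1}, we do not require $X$ to contain all of $\M_{g,n}$.

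\begin{definition}
Choose a smooth proper Deligne--Mumford stack $Z$ with birational morphisms $\varphi:Z\to\Mb_{g,n}$ and $Z\to X$ that agree over a dense open substack of $\M_{g,n}$. Let $\psi_i^X$ be the pull-back to $Z$ of the $i$-th cotangent line class of $X$, and define
\[
\Psi_X(k)=\varphi_*\prod_i(\psi_i^X)^{k_i}\in A^*(\Mb_{g,n}).
\]
\end{definition}

By the projection formula, $\Psi_X(k)$ does not depend on $Z$. We omit pull-backs to $Z$ from the notation. The two cotangent lines are canonically identified on a dense open set, so $\psi_i^X-\psi_i$ is a well-defined divisor, and not only a divisor class.

\begin{lemma}\label{lem:collide}
If $S\in K$ and $|S|\ge2$, then $X$ contains the general smooth curve on which the marks of $S$ coincide, and it does not contain the general curve of $D_S$. The family $K$ is a complex.
\end{lemma}

\begin{proof}
Take a curve of $X$ on which the marks of $S$ coincide, and smooth it. The marks are smooth points, so they extend to sections with those in $S$ equal. The first claim follows because $X$ is open. If $g=0$, it gives $|S|\le n-2$, since automorphism groups are finite.

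The general curve of $D_S$ and the curve obtained by contracting its tail are limits of the same family. As $X$ is separated, this gives the second claim. For the same reason, in genus zero $S$ and its complement are not both in $K$, so no two members of $K$ cover $[n]$.
\end{proof}

We compute divisors by their orders along arcs. An {\bf arc} is a family of smooth curves with distinct marks over the fraction field of a complete discrete valuation ring $R$, with uniformizer $\pi$ and algebraically closed residue field. We take it to lie in a suitable dense open substack of $\M_{g,n}$, and we allow finite base changes. A {\bf model} is an extension $\cC$ over $R$ with special fibre $C\in\cV_{g,n}$. Models are normal, so a model is determined by the valuations attached to the components of $C$.

Let $\cC'$ be a regular nodal model dominating both $\cC$ and the stable model $\cC^s$. Call a component of $C'$ {\bf visible} if it is not contracted in $C$, and {\bf stable} if it is not contracted in $C^s$. We recall two standard facts.

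\begin{itemize}
\item[(F1)] A fibre of $C'\to C$ of arithmetic genus zero, meeting the rest of $C'$ in $m$ points, maps to a seminormal point with $m$ branches \cite[\S2]{Sm1}.
\item[(F2)] Over a smooth point of $C$, the map $\cC'\to\cC$ is a sequence of blow-ups at smooth points of the special fibre. So the fibre is a point or a rational tail. Each blow-up along the section $p_i$ replaces a local coordinate $t$ by $t/\pi$, and raises the order of $\psi_i$ by one.
\end{itemize}

\begin{lemma}\label{lem:special}
Suppose that $C$ has finitely many automorphisms, or that every component of $C$ is marked. Then a visible component is not stable if and only if it is rational with at most two special points.
\end{lemma}

\begin{proof}
Let $Y$ be visible. Call a point of its normalization essential if, in $C'$, it is a mark or a branch of a node that does not attach an unmarked rational tail to $Y$. Then $Y$ fails to be stable exactly when it is rational with at most two essential points. Essential points are special by (F2).

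For the converse, let $T$ be an unmarked rational tail attached to $Y$. Suppose $T$ has a visible component, and take one farthest from $Y$. By (F1), it is an unmarked rational component of $C$ whose only special point lies over a seminormal point. This contradicts either hypothesis. So $T$ is contracted to a smooth unmarked point, and special points are essential.
\end{proof}

Let $Y_i$ and $Y_i^s$ be the components of $C'$ that carry $p_i$ in $C$ and in $C^s$. If $g\ge1$, the {\bf core} of $C'$ is its minimal connected subcurve of genus $g$. The {\bf depth} $d(Y)$ of a component is its distance from the core in the dual graph. By (F2), both $Y_i$ and $Y_i^s$ lie on the path from $p_i$ to the core. If $\cC$ is the model in $X$, it follows that
\begin{equation}\label{eq:depth}
\ord(\psi_i^X-\psi_i)=d(Y_i)-d(Y_i^s),\qquad d(Y_i^s)=\sum_{S\ni i}\ord D_S .
\end{equation}
Here $\ord D_S$ is the number of nodes of $C'$ that cut off a rational tail marked by $S$.

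The next lemma turns a statement about individual arcs into a global one.

\begin{lemma}\label{lem:rigid}
Let $\varphi:Z\to M$ be a birational morphism of smooth proper Deligne--Mumford stacks. Let $E_a\subset M$ be irreducible divisors indexed by a finite poset, such that the indices of those through any one point form a chain. Let $D$ be a divisor on $Z$. Suppose that along every arc with generic point in a fixed dense open set, $\ord D$ is the sum of the $\ord E_a$ over an initial segment of the chain at the centre of the arc. Then $D=\sum_{a\in A}E_a$, for a set $A$ that meets each of these chains in an initial segment.
\end{lemma}

\begin{proof}
Blow up $Z$ so that $D$ and the pull-backs of the $E_a$ are supported on a normal crossings divisor. Fix $x\in Z$, lying on $c$ branches of that divisor. Arcs centred at $x$ realize every vector of contact orders in $\mathbb Z_{>0}^c$. On this set, the linear function $\ord D$ agrees at each point with one of finitely many linear functions, so it equals one of them. Thus $D=\sum_{a\in A_x}E_a$ near $x$, for an initial segment $A_x$.

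This segment is unique, because each divisor in the chain is effective and nonzero at $x$. For $y$ near $x$, uniqueness gives $A_y=\{a\in A_x:\varphi(y)\in E_a\}$. So the condition $a\in A_x$ is locally constant on $\varphi^{-1}(E_a)$. That set is connected by Zariski's main theorem, so we may take $A=\bigcup_xA_x$.
\end{proof}

\section{Cycle Formula Without Caps}

\begin{theorem}\label{thm:nocap}
Let $X$ be a modular compactification of $\M_{g,n}$ with collision complex $K$. Suppose that $g=0$, or that no curve of $X$ has a cap. Then $\psi_i^X=\psi_i^K$ for all $i$, and $\Psi_X(k)$ equals the right-hand side of \eqref{eq:pin} for all $k$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:pin}, it suffices to prove that $\psi_i^X=\psi_i^K$.

Let $g\ge1$. Along any arc, $Y_i$ is stable by Lemma \ref{lem:special}. So the nodes between $Y_i^s$ and $Y_i$ account for an initial segment of the chain of divisors $D_S$ with $S\ni i$, ordered by inclusion. By \eqref{eq:depth} and Lemma \ref{lem:rigid}, we have $\psi_i-\psi_i^X=\sum_{S\in A}D_S$ for some family $A$ of sets containing $i$.

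To find $A$, take an arc through a general point of $D_S$, where $i\in S$. Then $S\in A$ if and only if $d(Y_i)=0$. If $d(Y_i)=0$, the whole tail maps to the point $p_i$, so $S\in K$. If $S\in K$, Lemma \ref{lem:collide} shows that the limit in $X$ is obtained by contracting the tail, so $d(Y_i)=0$.

Now let $g=0$. The limit $C$ is seminormal and has finitely many automorphisms, so each component has at least three special points. Hence all visible components are stable. By (F2), $\ord(\psi_i-\psi_i^X)$ counts the nodes of $C'$ whose side containing $p_i$ has at least two marks and no visible component. It remains to show that a side marked by $S$, with $|S|\geq 2$, has no visible component if and only if $S\in K$.

If it has none, its marks coincide in $C$. Suppose instead that it has one and that $S\in K$. The other side also has one, since the complement of $S$ is not in $K$. So $C$ is a transverse union of two genus zero curves, marked by $S$ and by its complement. Smooth these two curves, and glue the families along sections through the attaching points. By openness, $X$ contains the general curve of $D_S$, contrary to Lemma \ref{lem:collide}.
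\end{proof}

For a Hassett space we recover \cite[Theorem 3.6]{BC}. The theorem also applies to the simplicially stable spaces of \cite{BB}, and to all of Smyth's stable compactifications with smooth marks.

\begin{remark}
The absence of caps is necessary for the equalities of divisors $\psi_i^X=\psi_i^K$. Suppose $g\geq1$ and $p_i$ lies on a cap of a curve of $X$, and take an arc with this limit. Then $Y_i$ is not stable and has positive depth. On the other hand, $\sum_{i\in S\notin K}\ord D_S$ is zero or the depth of a stable component on the path from $p_i$ to the core. So \eqref{eq:depth} gives $\ord(\psi_i^X-\psi_i^K)\ne0$.
\end{remark}

\section{Cycle Formula in Genus One}

Fix any modular compactification $X$ of $\M_{1,n}$, with collision complex $K$. Write $P'<P$ if $P'$ strictly refines $P$. Let $\hat0$ be the partition into singletons, and let $P(i)$ be the block of $P$ containing $i$. Rational functions of $z$ are expanded in powers of $1/z$, and $[z^{a}]$ extracts a coefficient.

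\begin{definition}
Let $C_P^K$ be obtained from a general curve of $\Delta_P$ by contracting the tails marked by members of $K$. The set of {\bf surviving partitions} is
\[
\fP_X=\{P: C_P^K\in X\}.
\]
\end{definition}

\begin{definition}
On $\Mb_{1,m}$ put $u_S=\lambda+\sum_{T\supseteq S}D_T$. The {\bf core series} is
\begin{equation}\label{eq:core}
\Lambda_m(z)=\frac1{z-\lambda}\prod_{S}\Big(1+\frac{D_S}{z-u_S}\Big).
\end{equation}
We write $\Lambda_P$ for this series on $\Mb_{1,P}$. The {\bf tail series} of a block $S$ is
\[
J_S(z)=\begin{cases}
z^{k_S}&\text{if }|S|=1,\\[3pt]
\dfrac{z^{k_S}}{-z-\psi_{\star_S}}&\text{if }|S|>1\text{ and }S\in K,\\[10pt]
\dfrac{\prod_{i\in S}(\psi_i^{K_S})^{k_i}}{-z-\psi_{\star_S}}&\text{if }S\notin K.
\end{cases}
\]
Here $K_S$ is the genus zero complex on $S\cup\{\star_S\}$ formed by $\{\star_S\}$ and the members of $K$ contained in $S$.
\end{definition}

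\begin{theorem}\label{thm:one}
For every modular compactification $X$ of $\M_{1,n}$ and every $k$,
\begin{equation}\label{eq:one}
\Psi_X(k)=\sum_{P\in\fP_X}gl_{P*}\,[z^{-1}]\Big(\Lambda_P(z)\prod_{S\in P}J_S(z)\Big).
\end{equation}
\end{theorem}

\begin{remark}\label{rem:graph}
By \eqref{eq:normal} and \eqref{eq:lambda}, the class $u_S$ restricts on $D_S$ to $-\psi_{\star_S}$. Expanding \eqref{eq:core} therefore gives
\[
\Lambda_m(z)=\frac1{z-\lambda}\sum_\Gamma gl_{\Gamma*}\prod_{e}\frac1{z+\psi_{\star_e}}.
\]
Here $\Gamma$ runs over the stable trees with a vertex of genus one, and $\star_e$ is the half of the edge $e$ farther from that vertex. Together with Lemma \ref{lem:pin} on the tails, this makes \eqref{eq:one} a sum of decorated strata.
\end{remark}

The proof takes place on the space $\Mt$ of radially aligned curves \cite{RSW}, which we now recall. The divisors $D_S\subset\Mb_{1,n}$ have simple normal crossings. Their fan has one cone for each {\bf forest} $\cN$, meaning a family of pairwise nested or disjoint sets. The coordinates on this cone are the $D_S$ with $S\in\cN$. We subdivide it according to the order of the functions $u_S-\lambda$.

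The new maximal cones correspond to the {\bf orderings} $S_1,\dots,S_N$ of $\cN$ in which each set precedes its subsets. They are unimodular, with coordinates
\begin{equation}\label{eq:ej}
e_j=u_{S_j}-u_{S_{j-1}},\qquad u_{S_0}:=\lambda .
\end{equation}
Let $P_j$ be the partition whose non-singleton blocks are the maximal sets among $S_j,\dots,S_N$, so that $P_1>\dots>P_N$. The ray dual to $e_j$ is the sum of the rays of the non-singleton blocks of $P_j$.

This subdivision defines a smooth toroidal modification $\beta:\Mt\to\Mb_{1,n}$. It has one irreducible divisor $E_P$ for each $P\neq\hat0$, and $\beta^*D_S=\sum_{P\ni S}E_P$. Two such divisors meet if and only if their partitions are comparable. We choose $Z$ to dominate $\Mt$.

\begin{lemma}\label{lem:radial}
The set $\fP_X$ is closed under refinement, and on $Z$ we have
\begin{equation}\label{eq:radial}
\psi_i^X=\lambda+\sum_{P\notin\fP_X\text{ or }P(i)\notin K}E_P .
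\end{equation}
\end{lemma}

\begin{proof}
Take an arc, with model $\cC$ in $X$. Let $\eta$ generate $H^0(\cC',\omega)$. The surface $\cC'$ is obtained by blow-ups at smooth points from a family whose special fibre is the core, and on that family $\omega$ is trivial. So $\eta$ vanishes to order $d(Y)$ along each component $Y$. If $d(Y)>0$, then $\pi^{-d(Y)}\eta$ restricts on $Y$ to $dx$, for a coordinate $x$ whose pole is the node leading to the core.

Let $\rho$ be the least depth of a visible component. Since $\omega_{\cC/R}$ is reflexive, $\pi^{-\rho}\eta$ generates $H^0(\cC,\omega)$. Its reduction $\bar\eta$ spans $H^0(C,\omega_C)$. Writing $\lambda^X$ for the Hodge class of $X$, we get
\begin{equation}\label{eq:orders}
\ord(\lambda^X-\lambda)=\rho,\qquad\ord(\psi_i^X-\lambda)=d(Y_i)\ge\rho .
\end{equation}

We claim that an automorphism of the normalization of $C$ descends to $C$ if it fixes the special points and rescales $\bar\eta$. It certainly descends to the seminormalization $C^{sn}$. If $\rho=0$, then $C=C^{sn}$ by (F1). If $\rho>0$, then $\bar\eta$ has double poles, so $H^0(\omega_{C^{sn}})=0$ and $\cO_C$ has colength one in $\cO_{C^{sn}}$. All poles of $\bar\eta$ lie over the image of the core. At that point, the functional $f\mapsto\sum\operatorname{Res}(f\bar\eta)$ vanishes on $\cO_C$ and not on $\cO_{C^{sn}}$. Thus $\cO_C$ is its kernel, and the claim follows.

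Combining the claim with Lemma \ref{lem:special}, we obtain two statements.
\begin{itemize}
\item[(i)] Every visible component of depth greater than $\rho$ is stable. Otherwise $\Gm$ would act on that component alone.
\item[(ii)] If $\rho>0$, some visible component of depth $\rho$ is stable. Otherwise, after translating the coordinates $x$, the special points of all these components would lie at $0$ and $\infty$. Then $\Gm$ would act by scaling all the $x$ simultaneously.
\end{itemize}
So each of $\rho$ and $d(Y_i)$ is zero or the depth of a stable component. The positive depths of stable components are among the numbers $\ord(u_{S_j}-\lambda)$. By \eqref{eq:ej}, these are initial sums of the $\ord E_P$, with coarser partitions first. Lemma \ref{lem:rigid} gives
\[
\lambda^X-\lambda=\sum_{P\in Q}E_P,\qquad\psi_i^X-\lambda=\sum_{P\in Q_i}E_P,
\]
where $Q$ is closed under coarsening. By \eqref{eq:orders}, $Q\subseteq Q_i$.

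To identify these sets, take an arc through a general point of $\Delta_P$ with equal orders along the $D_S$, $S\in P$. It meets $E_P$ and no other $E_{P'}$. If $P\in\fP_X$, its limit is $C_P^K$, so $\rho=0$ and $P\notin Q$.

Conversely, let $P\notin Q$. Then $\rho=0$, and by (i) the limit is the stable curve with some tails contracted. A contracted tail is marked by a member of $K$. A remaining tail, marked by $S$, is not: the limit deforms to the general curve of $D_S$, and Lemma \ref{lem:collide} applies. So the limit is $C_P^K$, and $P\in\fP_X$. In this case $d(Y_i)>0$ exactly when $P(i)\notin K$.
\end{proof}

For any partition $P$, put $\mu_P=\lambda+\sum_{P'>P}E_{P'}$.

\begin{lemma}\label{lem:push}
We have $\beta_*\dfrac1{z-\mu_{\hat0}}=\Lambda_n(z)$. For $P\ne\hat0$,
\[
\beta_*\frac{-E_P}{(z-\mu_P)(z-\mu_P-E_P)}=gl_{P*}\Big(\Lambda_P(z)\prod_{S\in P,\ |S|>1}\frac1{-z-\psi_{\star_S}}\Big).
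\]
\end{lemma}

\begin{proof}
This is a toric computation, carried out in Appendix \ref{app:push}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
For any nonempty set $\fP$ of partitions that is closed under refinement, define $\psi_i^\fP$ on $\Mt$ by the right-hand side of \eqref{eq:radial}. We show by induction on $|\fP|$ that $\beta_*\prod(\psi_i^\fP)^{k_i}$ is the sum in \eqref{eq:one}, taken over $\fP$.

If $\fP=\{\hat0\}$, then $\psi_i^\fP=\mu_{\hat0}$ for all $i$, and the first formula of Lemma \ref{lem:push} applies.

Otherwise let $P$ be a maximal element of $\fP$, and put $\fP'=\fP\smallsetminus\{P\}$. Only partitions comparable with $P$ matter near $E_P$, and there are two cases.
\begin{itemize}
\item If $P(i)\in K$, then $\psi_i^{\fP}=\psi_i^{\fP'}-E_P$, and $\psi_i^\fP$ agrees with $\mu_P$ on $E_P$.
\item If $P(i)\notin K$, then $\psi_i^\fP=\psi_i^{\fP'}$. On $E_P$ this class agrees with $\lambda+\sum_{P'(i)\notin K}E_{P'}$, which is $\beta^*\psi_i^K$ by \eqref{eq:lambda}.
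\end{itemize}
With $a=\sum_{P(i)\in K}k_i$, it follows that
\[
\prod_i(\psi_i^\fP)^{k_i}-\prod_i(\psi_i^{\fP'})^{k_i}=[z^{-1}]\,\frac{-z^aE_P}{(z-\mu_P)(z-\mu_P-E_P)}\prod_{P(i)\notin K}(\beta^*\psi_i^K)^{k_i}.
\]
If $S=P(i)\notin K$, then $gl_P^*\psi_i^K=\psi_i^{K_S}$. So by Lemma \ref{lem:push} and the projection formula, this difference pushes forward to the term of \eqref{eq:one} indexed by $P$.
\end{proof}

\section{Genus One Potentials}\label{sec:pot}

For a block $S\in K$, define $w(S)=(-1)^{|S|-1}$. For $S\notin K$, define
\[
w(S)=\sum_{R}(-1)^{k_S+|R|+1}\frac{(|R|-2)!}{(|S|-2-k_S)!\prod_{T\in R}(k_T-|T|+1)!}.
\]
Here $R$ runs over the partitions of $S$ into members of $K$, and terms involving the factorial of a negative number are zero.

\begin{corollary}\label{cor:num}
Let $X$ be any modular compactification of $\M_{1,n}$, and let $\sum k_i=n$. Then
\[
\int_X\prod_i\psi_i^{k_i}=\frac1{24}\sum_{P\in\fP_X}(|P|-1)!\prod_{S\in P}w(S).
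\]
\end{corollary}

\begin{proof}
Recall that $\int_{\Mb_{0,m}}\prod\psi_i^{a_i}=(m-3)!/\prod a_i!$ when $\sum a_i=m-3$. In particular, the factor of a block $T$ in \eqref{eq:pin} integrates over its tail to $(-1)^{|T|-1}\psi_{\bullet_T}^{k_T-|T|+1}$, where negative powers are read as zero. Using Lemma \ref{lem:pin} when $S\notin K$, we find that $J_S$ integrates to $w(S)z^{k_S-|S|+1}$.

By homogeneity, $\int\Lambda_m=c_mz^{-m-1}$ for some number $c_m$. Apply Theorem \ref{thm:one} to $\Mb_{1,m}$ with all $k_i=1$. Every term with a tail vanishes for dimension reasons. Hence $c_m=\int_{\Mb_{1,m}}\psi_1\cdots\psi_m$, which is $(m-1)!/24$ by the dilaton equation. Now integrate \eqref{eq:one}.
\end{proof}

When the stability condition is symmetric, these numbers assemble into a truncated logarithm. Say that $X$ has {\bf type} $(q,m)$ if $K=\{S:|S|\le q\}$ and $\fP_X=\{P:|P|>m\}$. The diagonal Hassett spaces have type $(q,0)$, and the $m$-stable spaces have type $(1,m)$. Write $w_q(k_1,\dots,k_s)$ for the weight of a block with the given exponents, and set
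\[
W_q(z)=\sum_{s\ge1}\frac1{s!}\sum_{k_1,\dots,k_s\geq 0}w_q(k_1,\dots,k_s)\prod_{i=1}^st_{k_i}z^{k_i-1}.
\]

\begin{corollary}
If $X$ has type $(q,m)$, then $\int_X\prod\psi_i^{k_i}$ is the derivative $\partial_{t_{k_1}}\cdots\partial_{t_{k_n}}$ at $t=0$ of
\[
\frac1{24}\sum_{\ell>m}\frac1\ell\,[z^0]\,W_q(z)^\ell .
\]
\end{corollary}

\begin{proof}
The series $W_q^\ell/\ell!$ enumerates weighted partitions with $\ell$ blocks, and $[z^0]$ imposes $\sum k_i=n$. Apply Corollary \ref{cor:num}.
\end{proof}

\begin{example}
Take $n=5$, no collisions, and the monomial $\psi_1^5$. The partitions with $2,3,4,5$ blocks contribute $-1,14,-36,24$ to the sum in Corollary \ref{cor:num}. On the $m$-stable spaces for $m=0,\dots,4$, we obtain
\[
24\int\psi_1^5=1,\ 1,\ 2,\ -12,\ 24 .
\]
The first value agrees with the string equation, and the last with \cite[Theorem 3]{Sm3}. In general, comparing consecutive values of $m$ gives a recursion of the shape of \cite[Theorem 2]{Sm3}. Our signs and multinomial coefficients differ from those printed in the arXiv version of that statement.
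\end{example}

\section{Weierstrass Walls}

Let $g\ge2$. We compare sets of at most $g$ positive integers by listing them increasingly, padding on the left with zeros to length $g$, and comparing entry by entry. Write $\|I\|$ for the sum of the elements of $I$.

Let $H$ be a finite-dimensional space of forms $\sum_{j\ge1}a_jt^j\,dt/t$. Write $\low(H)$ for the set of lowest exponents of its nonzero elements. If the forms are polynomial, write $\high(H)$ for the set of highest exponents.

Let $\cU\subset\cV_{g,n}$ be the open substack on which the marks are distinct and every component is marked, that is, on which $\sum p_i$ is reduced and ample. For $C\in\cU$, a section of $\omega_C$ is determined by its expansions at the marks. We consider two spaces of expansions at $p_1$.
\begin{itemize}
\item $H'(C)$ consists of the sections of $\omega_C$ that vanish on the components through $p_2,\dots,p_n$.
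\item If $p_1$ lies on a cap, $H''(C)$ consists of the restrictions to the cap of all sections of $\omega_C$. We use a coordinate $t$ with its zero at $p_1$ and its pole at the other special point, so these forms are polynomial.
\end{itemize}
If $n=1$ and $C$ is smooth, $\low H'(C)$ is the Weierstrass gap sequence of $p_1$.

\begin{definition}
Let $G\ne\{1,\dots,g\}$ be a set of $g$ positive integers. Define $X_G\subset\cU$ by three conditions:
\begin{itemize}
\item[(a)] none of $p_2,\dots,p_n$ lies on a cap;
\item[(b)] $\low H'(C)\not\ge G$;
\item[(c)] if $p_1$ lies on a cap, then $\high H''(C)\ge G$.
\end{itemize}
\end{definition}

For a family of stable curves, choose a frame of the Hodge bundle and formal coordinates at the marks. The expansions at the marks form a matrix with $g$ rows. Denote its maximal minors by $\xi_{I,J}$, where $I$ lists the columns taken at $p_1$ and $J$ lists those taken at the other marks. For an arc, let $\cC_0$ be obtained from the stable model by contracting the unmarked components.

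\begin{theorem}\label{thm:XG}
The stack $X=X_G$ is a modular compactification, and it contains $\M_{g,n}$ if $n\ge2$. The divisor $E=\psi_1^X-\psi_1$ is effective. Along an arc, $\ord E>0$ if and only if $\low H'(C_0)\ge G$. If $\xi_{G,\emptyset}$ is a unit along the arc, then
\begin{equation}\label{eq:E}
\ord E=\min_{I,J\,:\,\|I\|<\|G\|}\ \frac{\ord\xi_{I,J}}{\|G\|-\|I\|}.
\end{equation}
\end{theorem}

\begin{proof}
The possible limits of an arc form a ray, and conditions (b) and (c) select one point of it. The details are in Appendix \ref{app:XG}.
\end{proof}

\begin{example}
Let $n=1$ and $G=\{1,\dots,g-1,g+1\}$. Then $X_G$ is the smoothable part of the space studied in \cite{Po2}. Near a general Weierstrass point, \eqref{eq:E} is the order of the Wronskian. So $\Psi_X(1)-\psi_1$ restricts on $\M_{g,1}$ to the Weierstrass divisor, whose class is nonzero. Thus in every genus $g\geq 2$, the correction to $\psi_1$ need not be supported on the boundary.
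\end{example}

\begin{theorem}\label{thm:nontaut}
Let $g=12$ and $G=\{1,2,3,5,7,\dots,21\}$. For $n=1$, the class $\Psi_{X_G}(12)$ is not tautological. For $n=3$, the class $\Psi_{X_G}(13,0,0)$ is not tautological.
\end{theorem}

\begin{proof}
We use \cite[Theorem 2]{vZ}: the class of the bielliptic locus $\mathcal B_{12}$ is not tautological on $\M_{12}$.

{\it Step 1: the Weierstrass locus.} Let $W\subset\M_{g,1}$ be the locus where the gap sequence is at least $G$. Let $B$ be the locus of fixed points of bielliptic involutions. We claim that every point $(C,p)$ of $W$ is a hyperelliptic Weierstrass point or lies in $B$.

The first three positive non-gaps of $p$ are at most $4$, $6$ and $8$. Suppose that $2$ is a gap. If $3$ were a non-gap, there would also be a non-gap at most $8$ and prime to $3$, forcing $g\le7$. So $4$ is a non-gap. If $5$ were one too, we would have $g\le6$. So $6$ is a non-gap, and $|6p|$ is a base point free net. It is not birational, since $g>10$. The degree of the map it defines divides both $4$ and $6$. Hence it is a double cover of a plane cubic, ramified at $p$. The cubic is smooth because $2$ is a gap. This proves the claim.

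A point of $B$ is given by an elliptic curve with origin $o$, a line bundle $L$ of degree $g-1$, and a reduced divisor in $|L^2|$ containing $o$. So $B$ is irreducible of dimension $2g-2$. For general $L$ we have $H^0(L^{-1}((g-1)o))=0$, so $1,3,\dots,2g-3$ are gaps, as is $2$. The general point of $B$ therefore has gap sequence $G$.

{\it Step 2: the support of $E$.} Restrict to the locus of curves with rational tails, on which the forgetful map $F$ to $\M_g$ is proper. If $n=1$, Theorem \ref{thm:XG} gives $\varphi(E)=W$. In this case put $\widetilde B=B$ and $c=g$.

If $n=3$, then $H'(C_0)\ne0$ requires that $p_1$ share its component with no other mark. This happens only on $D_{\{2,3\}}$, which is the universal curve $f:D_{\{2,3\}}\to\M_{g,1}$. Let $\Sigma=D_{\{2,3\}}\cap D_{\{1,2,3\}}$. Away from $\Sigma$, the set $\low H'(C_0)$ is the gap sequence of $p_1$ on the component of genus $g$. So $\varphi(E)$ agrees with $f^{-1}(W)$ away from $\Sigma$. Put $\widetilde B=f^{-1}(B)$ and $c=g+1$.

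In both cases $\widetilde B$ has codimension $c$. The class $\Theta=\varphi_*\big((\psi_1+E)^c-\psi_1^c\big)$ is represented by a cycle on $\varphi(E)$. Hence
\[
\Theta=m[\widetilde B]+\Theta_1+\Theta_2,
\]
where $\Theta_1$ lies over the hyperelliptic locus, and $\Theta_2$ lies on $\Sigma$ and is absent if $n=1$.

{\it Step 3: $m\neq0$.} Work on an \'etale chart near the generic point of $\widetilde B$. Shrink it so that $\varphi(E)=\widetilde B$, the class $\psi_1$ is trivial, and $\xi_{G,\emptyset}$ is a unit. For a sufficiently divisible $N$, let $\mathfrak a$ be the ideal generated by the functions $\xi_{I,J}^{N/(\|G\|-\|I\|)}$ with $\|I\|<\|G\|$. After a further blow-up of $Z$, formula \eqref{eq:E} gives $\mathfrak a\cO_Z=\cO_Z(-NE)$. So $(-1)^{c-1}N^cm$ is the leading coefficient of the Segre class of $\mathfrak a$. This is the Samuel multiplicity of $\mathfrak a$ along $\widetilde B$, which is positive \cite[\S\S4.2--4.3]{Fu}.

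{\it Step 4: push-forward to $\M_{12}$.} Consider $F_*\Theta$ if $n=1$, and $F_*(\psi_1\Theta)$ if $n=3$. In the second case, $\psi_1$ vanishes on $\Sigma$ and has degree one on the fibres of $f$. In both cases, $\Theta_1$ contributes a divisor class on the hyperelliptic locus. That class is zero, because the coarse space of the hyperelliptic locus is a finite quotient of $\M_{0,2g+2}$. So the push-forward is a nonzero multiple of $[\mathcal B_{12}]$. If $\Psi_X$ were tautological, this push-forward would be tautological too, which is a contradiction.
\end{proof}

\appendix
\section{Proofs of technical statements}

\subsection{Lemma \ref{lem:push}}\label{app:push}

We first prove an identity of rational functions, which is a special case of a theorem of Greene \cite{Gr}. For a word $v=(v_1,\dots,v_r)$ in independent variables, put
\[
[x|v|y]=\frac1{(v_1-x)(v_2-v_1)\cdots(y-v_r)},\qquad [x|\emptyset|y]=\frac1{y-x}.
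\]
For a forest $\cN$, let $F_\cN(x,y)$ be the sum of $[x|u_{S_1},\dots,u_{S_N}|y]$ over its orderings. Let $\hat u_S$ be the variable of the parent of $S$, or $x$ if $S$ is maximal. We claim that
\begin{equation}\label{eq:greene}
F_\cN(x,y)=\frac1{y-x}\prod_{S\in\cN}\frac{y-\hat u_S}{(y-u_S)(u_S-\hat u_S)}.
\end{equation}
If $\cN$ has a single maximal element $S$, then $F_\cN(x,y)=F_{\cN\smallsetminus\{S\}}(u_S,y)/(u_S-x)$, and we conclude by induction. Otherwise $\cN$ splits into two smaller forests, and it suffices to prove
\[
\sum_{v\text{ a shuffle of }v',v''}[x|v|y]=(y-x)\,[x|v'|y]\,[x|v''|y].
\]
This is clear if one word is empty. Otherwise let the words end in $a$ and $b$, and write $[x|v'|y]=A/(y-a)$ and $[x|v''|y]=B/(y-b)$. Split the shuffles by their last letter and induct on the length. The sum becomes
\[
\frac{AB}{a-b}\Big(\frac{a-x}{y-a}-\frac{b-x}{y-b}\Big)=\frac{(y-x)AB}{(y-a)(y-b)},
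\]
which proves \eqref{eq:greene}.

The divisors $D_S$ define a smooth map from $\Mb_{1,n}$ to the quotient of a smooth toric variety by its torus, and $\beta$ is pulled back from a toric modification. Proper push-forward commutes with flat pull-back. We may therefore compute in equivariant Chow rings, which are rings of piecewise polynomials, treating $\lambda$ and $z$ as constants. Brion's formula \cite{Br} says that on the cone of a maximal forest $\cN$, a piecewise polynomial $h$ has push-forward
\[
\beta_*h=\Big(\prod_{S\in\cN}D_S\Big)\sum_{\text{orderings}}\frac{h}{e_1\cdots e_N}.
\]
In each term, $h$ is restricted to the cone of the ordering.

For $h=1/(z-\mu_{\hat0})$, the sum is $F_\cN(\lambda,z)$. Since $u_S-\hat u_S=D_S$, formula \eqref{eq:greene} gives the restriction of \eqref{eq:core} to this cone. This proves the first assertion.

Now let $h=-E_P/((z-\mu_P)(z-\mu_P-E_P))$. We claim that
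\begin{equation}\label{eq:pp}
\beta_*h=\frac1{z-\lambda}\prod_T\Big(1+\frac{D_T}{z-u_T}\Big)\prod_{S\in P,\ |S|>1}\frac{D_S}{u_S-z},
\end{equation}
where $T$ runs over the unions of at least two blocks of $P$. Both sides vanish on the cone of $\cN$ unless $\cN$ contains all non-singleton blocks of $P$. In that case let $\cN_-$ consist of the members of $\cN$ contained in a block, and let $\cN_+$ be the rest. The members of $\cN_+$ are unions of at least two blocks.

An ordering contributes only if $P=P_j$ for some $j$, that is, only if it lists $\cN_+$ first and $\cN_-$ afterwards. Then $E_P=e_j$ and $\mu_P=u_{S_{j-1}}$, so Brion's sum factors as
\[
F_{\cN_+}(\lambda,z)\cdot\lim_{y\to\infty}y\,F_{\cN_-}(z,y).
\]
Substituting \eqref{eq:greene} gives \eqref{eq:pp}.

Finally, the $D_S$ with $S\in P$ meet transversally in $\Delta_P$. On that stratum, $u_S$ restricts to $-\psi_{\star_S}$ by Remark \ref{rem:graph}, and the first two factors of \eqref{eq:pp} restrict to $\Lambda_P(z)$. \qed

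\subsection{Theorem \ref{thm:XG}}\label{app:XG}

The curves of $\cU$ have at most $n$ components, so $\cU$ is of finite type \cite[Appendix B]{Sm1}. If $n\ge2$, smooth curves have $H'=0$ and so lie in $X_G$. If $n=1$, smooth curves marked at a non-Weierstrass point lie in $X_G$.

{\it Openness.} Write $G=\{\gamma_1<\dots<\gamma_g\}$. Condition (b) fails exactly when all expansions at $p_2,\dots,p_n$ vanish and, for each $a$, the first $\gamma_a-1$ columns at $p_1$ have rank less than $a$. This is a closed condition.

Conditions (a) and (c) are constructible, since a family can be normalized simultaneously over the strata of a suitable stratification. It remains to show that their failure is preserved by specialization. Let $\cC$ be a family in $\cU$ over a discrete valuation ring $R$, whose generic fibre has a cap through $p_i$. After a base change, its other special point $o$ is rational. Let $\cY$ be the normalization of the closure of the cap.

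Every component of the special fibre is marked, and $\cC$ is smooth along the marks. So the closure of the cap contains only the component through $p_i$, with multiplicity one. The special fibre of $\cY$ is thus integral of genus zero, and $\cY\cong\PP^1_R$. The section $o$ maps to the non-smooth locus, so it is disjoint from $p_i$.

Local sections of $\omega_{\cC/R}$ pull back to forms on $\cY\smallsetminus o$ that are regular in codimension one, and hence regular. By Rosenlicht duality, every branch of a singular point carries a pole of some local section of the dualizing sheaf. So the limit component is again a cap. This settles (a).

If $i=1$, the global sections of $\omega_{\cC/R}$ restrict to elements of $R[t]\,dt$. A minor that is nonzero on the special fibre is nonzero on the generic fibre. So (c) for the special fibre implies (c) for the generic fibre.

{\it The models of an arc.} Let $t$ be a coordinate along $p_1$ on the stable model. For rational $r\ge0$, make a base change, blow up the ideal $(t,\pi^r)$, and contract the unmarked components \cite[\S6.7]{BLR}. Call the result $\cC_r$. It lies in $\cU$. By Lemma \ref{lem:special}, it satisfies (a), and $p_1$ lies on a cap exactly when $r>0$.

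Conversely, take any model in $\cU$. Its marks are distinct, so the fibre of $C'\to C$ over $p_i$ contains no other mark, and hence no stable component. Thus $Y_i$ lies on the chain from $Y_i^s$ to the section $p_i$. By Lemma \ref{lem:special}, condition (a) says that $Y_i=Y_i^s$ for $i\ge2$. So the models satisfying (a) are exactly the $\cC_r$.

{\it Differentials along the ray.} On $\cC_r$, the coordinate at $p_1$ is $t/\pi^r$. This change multiplies $\xi_{I,J}$ by $\pi^{r\|I\|}$. The expansions of a basis of $H^0(\cC_r,\omega)$ have rank $g$ on the special fibre. So the nonzero minors for $C_r$ are those that attain the minimum in
\[
\tau(r)=\min_{I,J}\big(\ord\xi_{I,J}+r\|I\|\big).
\]
Let $\mathcal I_r$ be the family of sets $I$ that occur in these minors.

The least element of $\mathcal I_r$ is $\low H'(C_r)$. To see this, regard columns as functionals on $H^0(\omega_{C_r})$. The columns in $J$ vanish on $H'$, so $I$ contains a basis of the dual of $H'$. Any such basis is at least $\low H'$. Moreover, $\low H'$ itself is completed to a nonzero minor by columns at the other marks.

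For $r>0$, the greatest element of $\mathcal I_r$ is $\high H''(C_r)$. Indeed, the columns in $I$ are independent on $H''$, so $I\le\high H''$. The columns $\high H''$ span all columns at $p_1$, so they too are completed to a nonzero minor by columns at the other marks.

The function $\tau$ is concave and piecewise linear, with non-negative integer slopes. Let $r_1<\dots<r_N$ be its break points in $(0,\infty)$, and put $r_0=0$ and $r_{N+1}=\infty$. The sum $\|I\|$ is strictly increasing for our partial order. Hence only the least element of $\mathcal I_r$ attains the minimum just to the right of $r$, and only the greatest does so just to the left. So there are sets $I_0>I_1>\dots>I_N$ with
\[
\low H'(C_r)=I_j\ \text{ for }r_j\le r<r_{j+1},\qquad\high H''(C_r)=I_j\ \text{ for }r_j<r\le r_{j+1}.
\]
The set $I_N$ is the least $I$ occurring in a nonzero minor of the generic fibre. It is therefore $\low H'$ of that fibre.

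{\it Properness.} As in \cite[\S3]{Sm1}, it suffices to check the valuative criterion on arcs whose generic fibre lies in the dense open substack $X_G\cap\M_{g,n}$. For such an arc, $I_N\not\ge G$. Let $j$ be the first index with $I_j\not\ge G$. By the last display, (b) holds for $C_r$ exactly when $r\ge r_j$, and (c) holds exactly when $r\le r_j$. Thus $\cC_{r_j}$ is the unique model in $X_G$, and $X_G$ is separated and proper.

{\it The divisor $E$.} By (F2), $\ord E=r_j$. This is non-negative, and it is positive exactly when $I_0\ge G$. Suppose that $\xi_{G,\emptyset}$ is a unit. Then $\tau(0)=0$ and $I_0\le G$. If $I_0\ne G$, both sides of \eqref{eq:E} vanish. If $I_0=G$, then $j=1$, and the first break point $r_1$ is the right-hand side of \eqref{eq:E}. \qed

\end{document}
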